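\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\level}{\mathrm{level}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\begin{document}

\title{On $p$-adic Siegel--Eisenstein series and genus theta series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
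\maketitle

\begin{abstract}
We give a short proof of the theorem of B\"ocherer and Kikuta which expresses certain $p$-adic Siegel--Eisenstein series by genus theta series of level dividing $p$.
It uses neither the theory of mod $p^m$ singular forms nor the evaluation of primitive Fourier coefficients.
It also shows that their condition $p>2k+1$ is unnecessary.
\end{abstract}

\section{Introduction and Main results}
Serre \cite{Se} observed that a $p$-adic limit of Eisenstein series of level $1$ can be a classical modular form of level $p$.
For Siegel modular forms, the study of such limits began with Nagaoka \cite{Na}, who found theta series among them.

Fix an odd prime $p$ and embed $\Z$ diagonally in $\bX:=\Z_p\times \Z/(p-1)\Z$.
For $j\in\{0,1\}$ and a positive integer $k$ such that $k+j\frac{p-1}{2}$ is even, put
\[\bk_j:=\Big(k,\ k+j\frac{p-1}{2}\Big)\in\bX.\]
Take even integers $k_m$ which tend to $\infty$ in $\R$ and to $\bk_j$ in $\bX$.
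Our subject is the limit
\[\widetilde{E}^{(n)}_{\bk_j}:=\lim_{m\to\infty}E^{(n)}_{k_m}\]
of the Siegel--Eisenstein series of degree $n$ and level $1$, normalized to have constant term $1$.
The limit is $p$-adic, and it is required to be uniform in the Fourier coefficients.

The results closest to ours are the following, in order of appearance.
\begin{itemize}\setlength{\itemsep}{0pt}
\item
For $(k,j)=(1,1)$, Nagaoka \cite{Na} identified the limit with a genus theta series.
For $(k,j)=(2,0)$, this was done by Kikuta--Nagaoka \cite{Ki-Na} in degree $2$ and by Katsurada--Nagaoka \cite{Kat-Na} in general degree.
In large degree these results need a nonvanishing hypothesis, which regular primes satisfy.
\item
B\"ocherer--Kikuta \cite{BK1} expressed the limit by genus theta series for all $n$, $k$, $j$ and all regular primes $p>2k+1$.
Their proof combines the weight congruence \cite{BKwt} and the structure theorem \cite{BKstr} for mod $p^m$ singular forms with B\"ocherer's formulas \cite{Boe} for primitive Fourier coefficients.
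\item
In \cite{BK2} they treated $n\le 2k+1$ for all $p>2k+1$.
This proof avoids the structure theorem, but it relies on the weight congruence and on the computations of \cite{BK1}.
\item
For $n\le 2k-1$, B\"ocherer--Gunji--Kikuta \cite{BGK} identified the limit with an Eisenstein series of level $p$, using analytic continuation and a functional equation.
\end{itemize}

We prove the main theorem of \cite{BK1} in the following stronger form.
Here $L_p$ is the Kubota--Leopoldt $L$-function, $\omega$ is the Teichm\"uller character, and $\chi_p=(\frac{\cdot}{p})$.
The notation for theta series is recalled in Subsection \ref{subsec:theta}.

\begin{Thm}
\label{thm:main}
Let $p$, $k$, $j$ be as above and $n\ge1$. Suppose that $p$ is regular or, more generally, that
\begin{equation}
\label{eq:NV}
L_p(1+2t,\omega^{-2t})\neq0\quad\text{for all integers $t$ with } 1\le t\le \tfrac n2-k.
\end{equation}
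Then $\widetilde{E}^{(n)}_{\bk_j}$ exists, and
\begin{equation}
\label{eq:main}
\widetilde{E}^{(n)}_{\bk_j}=\sum_{\substack{\gen(S)\\ \level(S)\mid p\\ \chi_S=\chi_p^j}}a(\gen(S))\cdot(\Theta^{(n)}_{\gen(S)})^0 .
\end{equation}
The sum is over genera of positive definite forms of rank $2k$.
The numbers $a(\gen(S))$ are rational, and they depend neither on $n$ nor on the sequence $k_m$.
\end{Thm}

\begin{Rem}
Condition (\ref{eq:NV}) follows from \cite[Assumption 3.1]{BK1}, and it is empty for $n\le 2k+1$.
Thus Theorem \ref{thm:main} contains both \cite[Theorem 1.1]{BK1} and \cite[Theorem 3.1]{BK2}.
Whether $p>2k+1$ can be dropped was left open in \cite[Remark 3.2 (4)]{BK2}.
\end{Rem}

The proof also recovers the values of the coefficients and the $U(p)$-invariance found in \cite{BK1}.
Let $\chi$ be the primitive character attached to $\chi_p^j$, so that $\chi=\one$ if $j=0$. Put
\begin{equation}
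\label{eq:c}
c:=\frac{2^{k+1}}{(1-\chi(p)p^{k-1})L(1-k,\chi)\prod_{i=1}^{k-1}(1-p^{2i-1})\zeta(1-2i)}\in\Q.
\end{equation}
The denominator is nonzero because $\chi(-1)=(-1)^k$.

\begin{Cor}
\label{cor:main}
Keep the hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(1)]
In (\ref{eq:main}) one may take $a(\gen(S))=(-1)^\nu p^{\nu(s-\nu-1)}c$, where $\det(2S)=p^s$ and $\nu$ is the Witt index over $\F_p$ of the discriminant form of $S$.
\item[(2)]
The operator $U(p):\sum a(T)q^T\mapsto\sum a(pT)q^T$ fixes $\widetilde{E}^{(n)}_{\bk_j}$.
\end{enumerate}
\end{Cor}

Let us describe the method and what it saves. We pass to the limit at the outset.
The limiting coefficients vanish in rank $>2k$.
On the forms of rank $2k$ with character $\chi$ and $p$-power determinant, they all equal $c$.
M\"obius inversion produces a combination $\Theta$ of theta series of level dividing $p$ with the same properties.
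\emph{No further coefficients have to be compared.}
Indeed, a minimal form at which the two sides differ would have an elliptic theta series which is a $p$-adic limit of forms of level $p$.
One Gauss sum then shows that this form has rank $2k$ and $p$-power determinant, a case already settled.

This replaces the structure theorem, the weight congruence, the case-by-case study of primitive coefficients, and the determination of the $p$-adic valuation of $E^{(n)}_{k_m}$.
Besides textbook facts, we quote two results: the general shape of the Fourier coefficients of Siegel--Eisenstein series, whose local polynomials we never evaluate, and the $q$-expansion principle for elliptic modular forms.

Several ideas are borrowed.
The limit in Subsection \ref{subsec:limit} is computed as in \cite{Na,Kat-Na,BGK}.
Subtracting theta series and examining the highest surviving rank is the plan of \cite{BK2}.
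The use of a minimal index comes from Freitag's theory of singular forms \cite{Fr} and its mod $p^m$ version \cite{BKwt,BKstr}; a $q$-expansion principle also enters \cite{BKstr}.
Carrying congruences over to constant terms at other cusps is the method of Deligne--Ribet \cite{DeRi}.

\section{Preliminaries}
\subsection{Siegel modular forms}
Let $\Lambda_n$ be the set of half-integral symmetric matrices of size $n$, and $\Lambda_n^+$ the subset of positive definite ones.
We write $M_w(\Gamma_0^{(n)}(N),\psi)$ for the space of modular forms of degree $n$, weight $w$, level $N$ and character $\psi$.
We omit $n$ if $n=1$, and $\psi$ if it is trivial.
Fourier expansions are written $F=\sum_{0\le T\in\Lambda_n}a_F(T)q^T$ with $q^T=e^{2\pi i\,\mathrm{tr}(TZ)}$, and a subscript $\Q$ indicates rational coefficients.

For $F$ of degree $r+1$ and $T\in\Lambda_r^+$, put
\begin{equation}
\label{eq:FT}
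F_T:=\sum_{t\ge0}\ \sum_{u\in\Z^r}a_F\begin{pmatrix}T&u/2\\ {}^tu/2&t\end{pmatrix}q^t\qquad(q=e^{2\pi i\tau}).
\end{equation}
The inner sums are finite, and $F_T=F$ if $r=0$.
This is the $T$-th Fourier coefficient of $Z\mapsto F\smat{Z}{0}{0}{\tau}$.
Letting $\mathrm{SL}_2(\Z)$ act on $\tau$, we see that $F_T$ is an elliptic modular form with the weight, level and character of $F$.

\subsection{Lattices and theta series}
\label{subsec:theta}
A \emph{lattice} is a free $\Z$-module $\cL$ of finite rank with a positive definite quadratic form $Q:\cL\to\Z$.
We put $(x,y):=Q(x+y)-Q(x)-Q(y)$.
A matrix $T\in\Lambda_r^+$ is identified with the lattice $\cL=\Z^r$, $Q(x)={}^txTx$, and $\det\cL:=\det(2T)$.
The zero lattice is allowed, with determinant $1$.
For even $r$, let $\chi_T$ be the Kronecker symbol of $(-1)^{r/2}\det\cL$ and $\eta_\cL$ the associated primitive character.

Let $\cL^\#$ be the dual of $\cL$ in $\cL\otimes\Q$.
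The \emph{discriminant form} is the group $\cL^\#/\cL$, of order $\det\cL$, together with $Q$ mod $\Z$.
It depends only on the genus.
The notation $\cM\supset\cL$ will always mean that $\cM$ is a lattice in $\cL\otimes\Q$ containing $\cL$.
These $\cM$ correspond to the \emph{isotropic} subgroups of $\cL^\#/\cL$, that is, those on which $Q$ vanishes.
The level of $\cL$ is the least $N\ge 1$ with $NQ(\cL^\#)\subset\Z$.
It divides $2\det\cL$. As $p$ is odd, it divides $p$ exactly when $p\cL^\#\subset\cL$.
In that case $\det\cL\mid p^r$, so there are finitely many such classes of each rank.

For $S\in\Lambda_r^+$, let $\epsilon(S)$ be the order of its automorphism group, and put
\[\theta_S^{(n)}:=\sum_{X\in\Z^{r,n}}q^{{}^tXSX},\qquad
(\Theta^{(n)}_{\gen(S)})^0:=\sum_{S'}\frac{\theta^{(n)}_{S'}}{\epsilon(S')},\]
where $S'$ runs over the $\mathrm{GL}_r(\Z)$-classes in the genus of $S$.
For even $r$ these series lie in $M_{r/2}(\Gamma_0^{(n)}(\level(S)),\chi_S)$.
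In degree $1$ we write $\theta_\cL=\sum_{x\in\cL}q^{Q(x)}$.

A semidefinite $T\in\Lambda_n$ defines a lattice $\cL_T$, the quotient of $\Z^n$ by the radical of $T$.
The $T$-th coefficient of $\theta_S^{(n)}$ is the number $A(S,\cL_T)$ of isometric embeddings of $\cL_T$ into $S$.

\subsection{Siegel--Eisenstein series}
Let $K>n+1$ be even.
The $T$-th coefficient of $E_K^{(n)}$ also depends only on $\cL_T$, and not on $n$. We call it $a_K(\cL_T)$.

\begin{Thm}[{\cite{Kat}; see \cite[Proposition 3.1]{Kat-Na}}]
\label{thm:FC}
For a lattice $\cL$ of rank $r$ and the primes $\ell\mid\det\cL$, there are polynomials $F_\ell(\cL,X)\in1+X\Z[X]$, independent of $K$, such that
\[a_K(\cL)=\frac{2^{[(r+1)/2]}\prod_{\ell\mid\det\cL}F_\ell(\cL,\ell^{K-r-1})}{\zeta(1-K)\prod_{i=1}^{[r/2]}\zeta(1-2K+2i)}\times
\begin{cases}L(1-K+\frac r2,\eta_\cL)&(r\text{ even}),\\ 1&(r\text{ odd}).\end{cases}\]
\end{Thm}
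This is Siegel's formula, rewritten by the functional equations of the $L$-functions and of the local Siegel series; $F_\ell$ is the polynomial part of the latter.
The proof of Theorem \ref{thm:main} uses nothing about $F_\ell$ beyond the statement above.

\subsection{$p$-Adic limits}
For a formal Fourier series $F$ over $\Q_p$, put $v_p(F):=\inf_Tv_p(a_F(T))$.
We write $F_m\to F$ if $v_p(F_m-F)\to\infty$.
The operation (\ref{eq:FT}) makes sense for formal series and commutes with these limits.

Let $\psi$ be an even primitive Dirichlet character with values in $\Z_p$ and conductor not divisible by $p^2$.
Products of characters are taken to be primitive.
By \cite[Theorems 5.11 and 5.12]{Wa}, we have:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(L1)] $L_p(1-w,\psi)=(1-\psi\omega^{-w}(p)p^{w-1})L(1-w,\psi\omega^{-w})$ for integers $w\ge1$.
\item[(L2)] If $\psi\ne\one$, then $L_p(s,\psi)\in\Z_p$ and $|L_p(s,\psi)-L_p(s',\psi)|_p\le|s-s'|_p$ for $s,s'\in\Z_p$.
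\item[(L3)] The function $(s-1)L_p(s,\one)$ is continuous on $\Z_p$, with value $1-\frac1p$ at $s=1$.
\end{itemize}

Finally, we recall the $q$-expansion principle.
\begin{Thm}[{\cite[VII, Corollaire 3.12]{DeRa}}]
\label{thm:qexp}
Let $P$ be the exact power of $p$ dividing $N$, let $\gamma\in\Gamma_0(P)$, and let $\mathfrak p$ be a prime of $\Q(e^{2\pi i/N})$ above $p$.
If $f\in M_w(\Gamma_0(N))_\Q$ has $p$-integral Fourier coefficients, then the Fourier coefficients of $f|_w\gamma$ are $\mathfrak p$-integral elements of $\Q(e^{2\pi i/N})$.
\end{Thm}

\section{Proof of the main theorem}
We first check that regular primes satisfy (\ref{eq:NV}).
The number $L_p(1+2t,\omega^{-2t})$ is a limit of values $\zeta(1-w)=-B_w/w$ with $w\equiv-2t$ mod $p-1$.
These satisfy $|B_w/w|_p\ge1$: by the von Staudt--Clausen theorem if $(p-1)\mid w$, and otherwise by regularity and Kummer's congruence.
From now on we assume only (\ref{eq:NV}).

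After discarding finitely many $m$, we can write
\[k_m=k+\frac{p-1}{2}e_m,\qquad e_m\in\Z_{>0},\quad e_m\equiv j\bmod2,\quad v_p(e_m)\to\infty.\]
Let $H\in M_{(p-1)/2}(\Gamma_0(p),\chi_p)$ be the theta series of the root lattice $A_{p-1}=\{x\in\Z^p\mid\sum x_i=0\}$.
The cyclic shift of coordinates fixes no nonzero vector, so $H\equiv1$ mod $p$.
Hence $H^{e_m}$ has weight $k_m-k$ and character $\chi_p^j$, and $H^{e_m}\to1$.

\subsection{$p$-Adic limit of the Fourier coefficients}
\label{subsec:limit}
\begin{Prop}
\label{prop:limit}
The limit $\widetilde a(\cL):=\lim_m a_{k_m}(\cL)$ exists uniformly on the lattices $\cL$ of rank $r\le\max(n,2k+1)$. Moreover:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(1)] If $r>2k$, then $\widetilde a(\cL)=0$.
\item[(2)] If $r=2k$ and $\det\cL$ is a power of $p$, then $\widetilde a(\cL)=c$ for $\eta_\cL=\chi$, and $\widetilde a(\cL)=0$ otherwise.
\end{enumerate}
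\end{Prop}
\begin{proof}
Fix $r$. We take the limit of each factor in Theorem \ref{thm:FC}, with $K=k_m$.

For all $\ell\ne p$ we have $\ell^{K-k}\equiv\chi(\ell)$ mod $p^{1+v_p(e_m)}$, while $p^{K-r-1}\to0$.
So the product of the $F_\ell$ tends uniformly to the $p$-adic integer
\begin{equation}
\label{eq:local}
\prod_{\ell\mid\det\cL,\ \ell\ne p}F_\ell(\cL,\chi(\ell)\ell^{k-r-1}).
\end{equation}
This is $1$ if $\det\cL$ is a power of $p$.

For the other factors we use (L1) and $\omega^K=\chi\omega^k$.
The Euler factor in (L1) tends to $1$ as $w\to\infty$, uniformly in the character. In the denominator,
\begin{align*}
\zeta(1-K)&\to(1-\chi(p)p^{k-1})L(1-k,\chi)\neq0,\\
\zeta(1-2K+2i)&\to L_p(1-2k+2i,\omega^{2k-2i})\neq0\qquad(i\ne k).
\end{align*}
Indeed, the last limit is $(1-p^{2k-2i-1})\zeta(1-2k+2i)$ for $i<k$, and (\ref{eq:NV}) applies for $i>k$.
The factor with $i=k$ occurs exactly when $r\ge2k$, and its reciprocal tends to $0$ by (L3).

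For even $r$, the remaining factor is $L_p(1-K+\frac r2,\psi)$ up to its Euler factor, where $\psi=\eta_\cL\chi\omega^{k-r/2}$ is independent of $m$.
On the lattices with $\psi\ne\one$, it is bounded and converges uniformly by (L2).
The lattices with $\psi=\one$ all give the same sequence, which converges if $r\ne2k$.
Only the case $r=2k$, $\eta_\cL=\chi$ is left. There we combine this factor with the one for $i=k$, and (L3) gives
\[\frac{L(1-(K-k),\chi)}{\zeta(1-2(K-k))}\to2.\]
Multiplying the limits proves all the assertions.
\end{proof}

\subsection{M\"obius inversion and the level}
For a finite abelian $p$-group $W$, put $\mu(W):=(-1)^dp^{d(d-1)/2}$ if $W\cong\F_p^d$, and $\mu(W):=0$ if $pW\neq0$.
This is Hall's M\"obius function \cite{Ha}.
For a lattice $\cL$ whose determinant is a power of $p$, define
\[\rho(\cL):=\sum_{\cM\supset\cL}\mu(\cM/\cL)=\sum_{\substack{W\subset\cL^\#/\cL\\ \text{isotropic}}}\mu(W).\]
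This integer depends only on the genus of $\cL$.

\begin{Lem}
\label{lem:rho}
We have $\sum_{\cM\supset\cL}\rho(\cM)=1$. Moreover, $\rho(\cL)=0$ unless $\level(\cL)\mid p$.
\end{Lem}
\begin{proof}
Let $v$ be a nonzero vector in a finite $\F_p$-vector space.
Let $\mathcal F$ be a family of subspaces such that $W\in\mathcal F$ if and only if $W+\F_pv\in\mathcal F$. Then
\begin{equation}
\label{eq:cancel}
\sum_{W\in\mathcal F}\mu(W)=0.
\end{equation}
To see this, group the terms according to $U=W+\F_pv$.
If $\dim U=d$, then $W$ is either $U$ or one of the $p^{d-1}$ complements of $\F_pv$ in $U$, and $\mu(\F_p^d)+p^{d-1}\mu(\F_p^{d-1})=0$.

In particular, $\sum_{B\subset A}\mu(B)=0$ for every finite abelian $p$-group $A\ne0$.
By duality, $\sum_{B\subset A}\mu(A/B)=0$ as well. Therefore
\[\sum_{\cM\supset\cL}\rho(\cM)=\sum_{\cN\supset\cL}\ \sum_{\cN\supset\cM\supset\cL}\mu(\cN/\cM)=1.\]

Now let $D=\cL^\#/\cL$, and suppose $pD\ne0$. Choose $v=py\in pD$ of order $p$.
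For $x$ in the $p$-torsion subgroup $D[p]$, we have $(x,v)=(px,y)=0$ in $\Q/\Z$.
In particular $2Q(v)=0$, and so $Q(v)=0$, as $p$ is odd.
Thus (\ref{eq:cancel}) applies to the isotropic subspaces of $D[p]$, and $\rho(\cL)=0$.
\end{proof}

\subsection{Theta series which are $p$-adic limits}
\begin{Prop}
\label{prop:theta}
Let $\cL$ be a lattice of rank $r\ge0$.
Suppose that $f_m\to\theta_\cL$, where $f_m\in M_{k_m}(\Gamma_0(p))_\Q$ has constant term $1$.
Then $r=2k$, and $\det\cL$ is a power of $p$.
\end{Prop}
\begin{proof}
Write $\det\cL=p^sd$ with $p\nmid d$, and put $P:=p^{s+1}$, $N:=4dP$.
Let $g_m:=f_m^8$, $\varphi:=\theta_\cL^8$ and $(Vf)(\tau):=f(2\tau)$.
Then $g_m$, $Vg_m$ (of weight $8k_m$) and $\varphi$, $V\varphi$ (of weight $4r$) are forms on $\Gamma_0(N)$.

For $f\in M_w(\Gamma_0(N))$ with $4\mid w$, let $\lambda(f)$ be the constant term of $f|_w\smat{1}{0}{P}{1}$.
Evaluating at $\tau=-\frac1P+\frac{i}{P^2y}$ gives
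\[\lambda(f)=\lim_{y\to+0}(Py)^wf\Big(\frac1P+iy\Big).\]
The map $\lambda$ is multiplicative.
By Theorem \ref{thm:qexp}, it sends a sequence of rational forms tending to $0$, of arbitrary weights, to a sequence tending $\mathfrak p$-adically to $0$.
We claim that
\begin{equation}
\label{eq:lambda}
\lambda(g_m)=1,\quad \lambda(Vg_m)=2^{-8k_m},\quad \lambda(\varphi)=d^{-4},\quad \lambda(V\varphi)=2^{-4r}d^{-4}.
\end{equation}

The cusps $1/P$ and $2/P$ are $\Gamma_0(p)$-equivalent to $\infty$.
So $(Py)^{8k_m}g_m(\frac aP+iy)$ tends to $1$ for $a=1,2$, which gives the first two values.
For the third, split $\theta_\cL$ into cosets modulo $P\cL$ and compare each sum with a Gaussian integral:
\[\lim_{y\to+0}(Py)^{r/2}\theta_\cL\Big(\frac1P+iy\Big)=\frac{1}{\sqrt{P^r\det\cL}}\sum_{x\in\cL/P\cL}e^{2\pi iQ(x)/P}.\]
Over $\Z_p$ we can write $Q=\sum_{h=1}^ru_hp^{s_h}x_h^2$, with units $u_h$ and $\sum s_h=s$.
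The sum then factors into $r$ quadratic Gauss sums, the $h$-th being $\sqrt{Pp^{s_h}}$ times a fourth root of unity.
Hence the limit is $d^{-1/2}$ times a fourth root of unity, and $\lambda(\varphi)=d^{-4}$.
Replacing $Q$ by $2Q$ replaces $\varphi$ by $V\varphi$ and $d$ by $2^rd$. This proves (\ref{eq:lambda}).

Since $g_m\to\varphi$, the forms $\varphi\cdot Vg_m-g_m\cdot V\varphi$, of weight $8k_m+4r$, tend to $0$.
Applying $\lambda$, we obtain
\[d^{-4}(2^{-8k_m}-2^{-4r})\to0\quad\text{in }\Q_p.\]
But $2^{8k_m}=2^{8k}(2^{p-1})^{4e_m}\to2^{8k}$. Therefore $r=2k$.

It follows that $g_m-\varphi H^{8e_m}$ is a modular form of weight $8k_m$, and it also tends to $0$.
We have $\lambda(H^{8e_m})=1$, for the same reason as for $g_m$.
Applying $\lambda$ once more gives $1-d^{-4}=0$, that is, $d=1$.
\end{proof}

\subsection{Completion of the proof}
Define, in every degree $n$,
\[\Theta^{(n)}:=c\sum_S\frac{\rho(S)}{\epsilon(S)}\theta_S^{(n)}\in M_k(\Gamma_0^{(n)}(p),\chi_p^j)_\Q,\]
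where $S$ runs over the classes in $\Lambda_{2k}^+$ with $\level(S)\mid p$ and $\chi_S=\chi_p^j$.
This is the right-hand side of (\ref{eq:main}) with
\begin{equation}
\label{eq:coeff}
a(\gen(S))=c\,\rho(S).
\end{equation}
By Proposition \ref{prop:limit}, it remains to show that
\[b(\cL):=\widetilde a(\cL)-c\sum_S\rho(S)\frac{A(S,\cL)}{\epsilon(S)}\]
vanishes for every lattice $\cL$ of rank $r\le\max(n,2k+1)$. Two cases are immediate.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] If $r>2k$, both terms vanish.
\item[(b)] Let $r=2k$ and let $\det\cL$ be a power of $p$.
The quotient $A(S,\cL)/\epsilon(S)$ counts the $\cM\supset\cL$ isometric to $S$, and all $\cM\supset\cL$ have $\eta_\cM=\eta_\cL$.
If $\eta_\cL\ne\chi$, the sum over $S$ is therefore $0$.
If $\eta_\cL=\chi$, it is $\sum_{\cM\supset\cL}\rho(\cM)=1$, by the two parts of Lemma \ref{lem:rho}.
So $b(\cL)=0$ by Proposition \ref{prop:limit} (2).
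\end{itemize}

Suppose that $b$ is not identically zero.
Among the lattices with $b(\cL)\ne0$, take those of largest rank $r$, and among these choose $\cL$ of least determinant.
Let $T\in\Lambda_r^+$ be its matrix. By (a) we have $r\le2k$, so
\[G:=\widetilde E^{(r+1)}_{\bk_j}-\Theta^{(r+1)}=\sum_{0\le T'\in\Lambda_{r+1}}b(\cL_{T'})q^{T'}\]
is defined. We compute $G_T$.
Write the vector $u$ in (\ref{eq:FT}) as $2Tx$ with $x\in\cL^\#$.
Then $T'=\smat{T}{u/2}{{}^tu/2}{t}$ is the matrix of the quadratic form
\[(y,z)\longmapsto Q(y+zx)+(t-Q(x))z^2\qquad(y\in\cL,\ z\in\Z).\]
If $t>Q(x)$, then $T'$ has rank $r+1$ and contributes nothing, by the choice of $r$.
If $t=Q(x)$, then $\cL_{T'}\cong\cL+\Z x$.
Unless $x\in\cL$, this lattice has smaller determinant than $\cL$, and again contributes nothing. Hence
\[G_T=b(\cL)\,\theta_\cL.\]
Consequently the forms
\[(E^{(r+1)}_{k_m})_T-(\Theta^{(r+1)})_T\cdot H^{e_m}\in M_{k_m}(\Gamma_0(p))_\Q\]
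tend to $b(\cL)\theta_\cL$.
Their constant terms tend to $b(\cL)\ne0$.
Dividing by these constant terms for large $m$, we obtain forms $f_m$ as in Proposition \ref{prop:theta}.
Thus $r=2k$ and $\det\cL$ is a power of $p$, which contradicts (b).
Theorem \ref{thm:main} is proved. \qed

\section{The coefficients and the $U(p)$-operator}
This section proves Corollary \ref{cor:main}; the main theorem does not depend on it.

\begin{proof}[Proof of Corollary \ref{cor:main} (1)]
Regard the discriminant form of $S$, multiplied by $p$, as a nondegenerate quadratic space $D$ of dimension $s$ over $\F_p$.
By (\ref{eq:coeff}), we must evaluate the sum $\rho(D)$ of $\mu(W)$ over its isotropic subspaces $W$.
If $\nu=0$, this sum is $1$.

Otherwise, choose an isotropic vector $v\ne0$.
The subspaces $W\subset v^\perp$ contribute $0$, by (\ref{eq:cancel}).
Any other $W$ contains $p^{\dim W-1}$ vectors $u$ with $(u,v)=1$.
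Each such $u$ gives a decomposition $W=\F_pu\oplus W_0$ with $W_0\subset\langle u,v\rangle^\perp$, and $\mu(W)/p^{\dim W-1}=-\mu(W_0)$.
Conversely, $u$ may be any of the $p^{s-2}$ isotropic vectors with $(u,v)=1$, and $W_0$ any isotropic subspace of $\langle u,v\rangle^\perp\cong v^\perp/\F_pv$. Hence
\[\rho(D)=-p^{s-2}\rho(v^\perp/\F_pv),\]
and induction on $\nu$ gives $\rho(D)=(-1)^\nu p^{\nu(s-\nu-1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main} (2)]
By the proof of Proposition \ref{prop:limit}, $\widetilde a(\cL)$ is the product of (\ref{eq:local}) and a factor which depends only on $r$ and, for even $r$, on $\eta_\cL$.
Replacing $Q$ by $pQ$ preserves $r$ and $\eta_\cL$.
It also preserves $F_\ell$ for $\ell\ne p$, since the Siegel series at $\ell$ is unchanged when the form is multiplied by an $\ell$-adic unit.
\end{proof}

\end{document}
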